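# Vacuum polarization current after an intense electric pulse: exact decay law and determination of the pulse

Claude

*Autonomous unpublished manuscript*

## Abstract

The vacuum polarization current has been proposed as a probe of pair creation that avoids the ambiguity of the time-dependent particle number. Numerical work on scalar QED in a Sauter field suggested that it is basis independent and oscillates almost without damping after the pulse. We settle both questions analytically, to all orders in the field. In $d\le3$ spatial dimensions the current has a tail of frequency $2m$. For the Sauter pulse we obtain its amplitude and phase in closed form and prove that the amplitude never vanishes, so the decay is exactly $t^{-1-d/2}$. In (1+1) dimensions we prove that every nonzero smooth pulse of finite duration leaves a power-law tail, and that the possible exponents are precisely $3/2,5/2,7/2,\dots$. If such a pulse transfers net momentum, its tail determines the whole field history, and hence the spectrum of created pairs. Finally, the polarization current does depend on the adiabatic basis at finite times, but its tail does not.

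## I. Introduction

A strong electric field creates particle-antiparticle pairs from the vacuum [1–3]. While the field acts, the number of pairs depends on the reference modes used to count them [4–6]. The induced current is a local observable, so it offers a firmer description of the process.

Zahn computed the spinor current in a Sauter pulse numerically and related its oscillating tail at subcritical fields to linear response [7]. Anderson, Mottola and Sanders found that the oscillating part of the scalar current dies out through phase cancellations [8]. Copinger, Edwards, Ilderton and Rajeev treated a $\delta$-function pulse in (3+1)-dimensional scalar QED and obtained an induced field that oscillates at frequency $2m$ and falls as $t^{-5/2}$ [9]. Theirs is the closest analytic result known to us.

More recently, Aleksandrov et al. renormalized the spinor current for arbitrary polarization, and stressed that its conduction and polarization parts cannot be separated cleanly at intermediate times [10]. Gralla and Mizuno obtained the (1+1)-dimensional spinor current to second order in the mass, an expansion restricted to times shorter than $1/m$ [11].

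Our starting point is the work of Sah and Singh on scalar QED in (1+1) dimensions [12]. From a numerical integration for the Sauter pulse they concluded that the polarization current is nearly undamped at late times, and that it is the same in two standard adiabatic bases. We correct both conclusions, and then ask how much information this current carries. Our results are the following.

1. For every Sauter pulse the decay is exactly $t^{-1-d/2}$, with the coefficient given in Eq. (20). The pulse of Ref. [9] is a limiting case.
2. In (1+1) dimensions no shaping of a smooth pulse of finite duration can remove the power-law tail. Its exponent is $n+\frac12$ for an integer $n\ge1$, and every $n$ occurs. For $d=2,3$ a tail is unavoidable whenever the pulse transfers net momentum.
3. In (1+1) dimensions a smooth pulse of finite duration that transfers net momentum is uniquely determined by its tail.
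4. The two bases of Ref. [12] give different polarization currents for every Sauter pulse, but the same tail.

Result 2 contrasts with the existence of fields that create no pairs at one chosen momentum [13]. The inverse problem for pair creation has been treated approximately by optimal control, with the particle spectrum as input [14]. Result 3 is an exact uniqueness statement for a momentum-integrated observable.

The kinetic equations and the asymptotic method used below are standard. Inverse problems for energy-dependent potentials go back to Jaulent and Jean [15], and Sec. V A adapts Bennewitz's proof of the Borg–Marchenko theorem [16]. The new difficulty is that the current sees only the part of the scattering data that is odd in momentum.

Section II fixes the formalism, and Sec. III derives the late-time expansion for a general pulse. Section IV treats the Sauter field and Sec. V pulses of finite duration. Section VI examines the basis dependence, and Sec. VII concludes. We set $\hbar=c=1$ and keep the mass $m>0$ and the charge $e$ explicit.

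## II. Theory

### A. Mode functions

Consider a charged scalar field in $d=1,2,3$ spatial dimensions, in a prescribed homogeneous electric field $\mathbf E(t)$ of any polarization. By a *pulse* we mean a smooth field which, together with each of its derivatives, is $O(e^{-\gamma|t|})$ for some fixed $\gamma>0$. A *finite pulse* is one that vanishes outside a bounded interval.

We label modes by their final kinetic momentum $\mathbf k$. The kinetic momentum $\mathbf P$ at time $t$ and the net momentum transfer $\boldsymbol\Delta$ are

$$
\mathbf P=\mathbf k+\mathbf a(t),\qquad \mathbf a(t)=-e\int_t^\infty\mathbf E\,dt',\qquad \boldsymbol\Delta=e\int_{-\infty}^\infty\mathbf E\,dt .\tag{1}
$$

The modes obey

$$
\ddot f+\omega^2f=0,\qquad \omega^2=\mathbf P^2+m^2 .\tag{2}
$$

The initial and final frequencies are $\omega_0=\sqrt{(\mathbf k-\boldsymbol\Delta)^2+m^2}$ and $\omega_1=\sqrt{\mathbf k^2+m^2}$. The in-vacuum selects the solution that behaves as $e^{-i\omega_0t}/\sqrt{2\omega_0}$ in the past, so that $\operatorname{Im}(f^*\dot f)=-\frac12$. In the future,

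$$
f\simeq\frac{\alpha e^{-i\omega_1t}+\beta e^{i\omega_1t}}{\sqrt{2\omega_1}},\qquad N_\infty(\mathbf k)=|\beta|^2,\qquad C(\mathbf k)=\alpha\beta^* .\tag{3}
$$

The asymptotic pair correlation $C$ does not depend on the constant phase of $f$.

### B. Choice of basis

A reference basis is specified by two real functions $W>0$ and $Y$ [6,12]. With $g=\dot f+WYf$, the particle number and the correlation function are

$$
N=\frac W2|f|^2+\frac{|g|^2}{2W}-\frac12,\qquad
\mathcal C=u+iv=\frac W2|f|^2-\frac{|g|^2}{2W}+i\operatorname{Re}(f^*g).\tag{4}
$$

They satisfy $|\mathcal C|^2=N(1+N)$.

Until Sec. VI we take $W=\omega$ and $Y=0$. Writing $f=(x+z)/\sqrt{2\omega}$ and $\dot f=-i\sqrt{\omega/2}\,(x-z)$ gives

$$
\dot x=-i\omega x+qz,\qquad \dot z=i\omega z+qx,\qquad q=\frac{\dot\omega}{2\omega}=\frac{e\mathbf P\cdot\mathbf E}{2\omega^2}.\tag{5}
$$

Here $N=|z|^2$ and $\mathcal C=xz^*$, which leads to the kinetic equations [4]

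$$
\dot N=2qu,\qquad \dot{\mathcal C}=q(1+2N)-2i\omega\,\mathcal C .\tag{6}
$$

We shall also use the WKB frequencies $W^{(0)}=\omega$ and

$$
\big(W^{(j+1)}\big)^2=\omega^2-\frac{\ddot W^{(j)}}{2W^{(j)}}+\frac34\bigg(\frac{\dot W^{(j)}}{W^{(j)}}\bigg)^2 .\tag{7}
$$

## III. Dynamical quantities

### A. Correlation function

To integrate over momentum we need estimates that are uniform in $\mathbf k$. Their constants may depend on the pulse. Since $\mathbf a$ is bounded, $\omega/\omega_1$ is bounded above and away from zero. The function $q$ and its time derivatives are $O(\omega_1^{-1}e^{-\gamma|t|})$.

*Analyticity of $C$.* Put $\Theta=\omega_1t-\int_t^\infty(\omega-\omega_1)dt'$. By Eq. (5), the amplitudes $xe^{i\Theta}$ and $ze^{-i\Theta}$ obey a linear system with coefficients $qe^{\pm2i\Theta}$. Up to a common phase, they run from $(1,0)$ to $(\alpha,\beta)$.

Let $\mathbf k$ be complex, with $|\operatorname{Im}\mathbf k|\le\delta<\frac12\min(m,\gamma)$. Then $\omega$ is analytic, $\mathbf P/\omega$ is bounded, and $|\operatorname{Im}\omega|\le\delta$. Hence $|\operatorname{Im}\Theta|\le\delta|t|+\text{const}$, and the coefficients are $O(e^{-(\gamma-2\delta)|t|})$. The iterative solution therefore converges uniformly, and $C(\mathbf k)=\alpha(\mathbf k)\beta(\mathbf k^*)^*$ is bounded and analytic in this strip. By Cauchy's estimate, each derivative of $C$ is bounded for real $\mathbf k$.

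*Decay of $C$.* For large real $\mathbf k$, induction in Eq. (7) gives

$$
\big(W^{(j+1)}\big)^2-\big(W^{(j)}\big)^2=O(\omega_1^{-2j-1}e^{-\gamma|t|}),
$$

together with the same bound on all time derivatives. The WKB mode $e^{-i\int W^{(j)}}/\sqrt{2W^{(j)}}$ solves Eq. (2) with $\omega^2$ shifted by this amount, and it has positive frequency at both ends. By variation of constants it approximates $f$ with relative error $O(\omega_1^{-2j-2})$.

Thus $C$ decays faster than any power. Interpolation with the bounded derivatives (the Landau–Kolmogorov inequality) shows that every derivative of $C$ does too.

*Approach to the limit.* Equation (6) gives $|\dot N|\le|q|(1+2N)$, so $N$ is bounded. It also gives

$$
\mathcal C(t)=\int_{-\infty}^tdt'\,q(1+2N)\,e^{-2i\int_{t'}^t\omega}.\tag{8}
$$

Hence $\mathcal C=O(\omega_1^{-1})$ and $N\le|\mathcal C|^2=O(\omega_1^{-2})$. One integration by parts in the term without $N$ improves these bounds to $\mathcal C=O(\omega_1^{-2})$ and $N=O(\omega_1^{-4})$. Three integrations by parts then give, for all $t$,

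$$
\mathcal C=\mathcal C_{\rm loc}+O(\omega_1^{-4}),\qquad \mathcal C_{\rm loc}=-\frac{iq}{2\omega}+\frac{e\mathbf P\cdot\dot{\mathbf E}}{8\omega^4}.\tag{9}
$$

Integrating Eq. (6) from the future instead, we have

$$
\mathcal C(t)=Ce^{-2i\Theta(t)}-\int_t^\infty dt'\,q(1+2N)\,e^{2i\int_t^{t'}\omega}.
$$

For $t\ge0$ we have $\Theta=\omega_1t+O(e^{-\gamma t})$, and the same integrations by parts yield

$$
\mathcal C=Ce^{-2i\omega_1t}+\mathcal C_{\rm loc}+O(\omega_1^{-4}e^{-\gamma t}),\qquad N=N_\infty+O(\omega_1^{-4}e^{-\gamma t}).\tag{10}
$$

The second estimate follows from $\dot N=2qu$ and $u=O(\omega_1^{-3})$.

### B. Vacuum polarization current

With $[d\mathbf k]=d^dk/(2\pi)^d$, the induced current is

$$
\mathbf J=2e\int[d\mathbf k]\,\mathbf P\Big(|f|^2-\frac1{2\omega}\Big)=\mathbf J_{\rm cond}+\mathbf J_{\rm pol},
$$

$$
\mathbf J_{\rm cond}=2e\int[d\mathbf k]\frac{\mathbf P}\omega N,\qquad \mathbf J_{\rm pol}=2e\int[d\mathbf k]\frac{\mathbf P}\omega u .\tag{11}
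$$

For $d=1$, our $J_{\rm pol}$ is twice the quantity defined in Ref. [12]. For $d=3$, charge renormalization subtracts $\operatorname{Re}\mathcal C_{\rm loc}$ from $u$. By Eq. (9), all the integrals then converge absolutely.

Equation (10) shows that $\mathbf J_{\rm cond}$ approaches a constant exponentially fast. It also gives

$$
\mathbf J_{\rm pol}=\operatorname{Re}\int_m^\infty d\omega_1\,\boldsymbol\rho(\omega_1)e^{-2i\omega_1t}+O(e^{-\gamma t}),\qquad
\boldsymbol\rho=\frac{2e\,k^{d-1}}{(2\pi)^d}\int d\Omega\;\hat{\mathbf k}\,C(k\hat{\mathbf k}),\tag{12}
$$

where $k=\sqrt{\omega_1^2-m^2}$.

The angular integral is odd and analytic in $k$. Its first term is $k\,\pi^{d/2}\nabla C(0)/\Gamma(1+d/2)$. We can therefore write $\boldsymbol\rho=(\omega_1-m)^{d/2}\,\mathbf h(\omega_1)$. The function $\mathbf h$ decays rapidly with all its derivatives, and near threshold it has a convergent expansion $\sum_{j\ge0}\mathbf h_j(\omega_1-m)^j$.

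Erdélyi's lemma [17] states that such a Fourier integral has the asymptotic expansion obtained term by term from $\int_0^\infty\xi^{\nu-1}e^{-2i\xi t}d\xi=\Gamma(\nu)(2it)^{-\nu}$. Consequently

$$
\mathbf J_{\rm pol}(t)\sim\sum_{n\ge1}\frac{\operatorname{Re}(\mathbf B_ne^{-2imt})}{t^{\,n+d/2}},\qquad \mathbf B_n=\frac{\Gamma(n+d/2)}{(2i)^{n+d/2}}\,\mathbf h_{n-1},\tag{13}
$$

with leading coefficient

$$
\mathbf B_1=e\Big(\frac m{4\pi}\Big)^{d/2}e^{-i\pi(d+2)/4}\,\nabla C(0).\tag{14}
$$

We call the series (13) the *tail*. It is also the expansion of the observable $\mathbf J(t)-\mathbf J(\infty)$. No pulse can therefore sustain undamped oscillations. We next determine when the coefficients can vanish.

## IV. Sauter-pulse electric field

Take $\mathbf E=\mathbf E_0\operatorname{sech}^2(t/\tau)$ with $\mathbf E_0\ne0$, so that $\boldsymbol\Delta=2e\mathbf E_0\tau$. Define

$$
y=\tfrac12\big[1+\tanh(t/\tau)\big],\qquad s_\pm=\tfrac\tau2(\omega_0\pm\omega_1),\qquad \lambda=\tfrac12\sqrt{\tau^2\Delta^2-1}.
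$$

Either $\lambda$ is real, or it is imaginary with $|\lambda|<\frac12$. The in-mode is the known solution [18,12]

$$
f=\frac{y^{-i\tau\omega_0/2}(1-y)^{i\tau\omega_1/2}}{\sqrt{2\omega_0}}\;{}_2F_1\big(\tfrac12-is_--i\lambda,\ \tfrac12-is_-+i\lambda;\ 1-i\tau\omega_0;\ y\big).
$$

The connection formula at $y=1$ gives, with products over $\sigma=\pm1$,

$$
\alpha=\sqrt{\frac{\omega_1}{\omega_0}}\,\frac{\Gamma(1-i\tau\omega_0)\Gamma(-i\tau\omega_1)}{\prod_\sigma\Gamma(\frac12-is_++i\sigma\lambda)},\qquad
\beta=\sqrt{\frac{\omega_1}{\omega_0}}\,\frac{\Gamma(1-i\tau\omega_0)\Gamma(i\tau\omega_1)}{\prod_\sigma\Gamma(\frac12-is_-+i\sigma\lambda)}.\tag{15}
$$

It follows that

$$
C=\frac{\pi\tau\omega_1\,\Gamma(-i\tau\omega_1)^2}{\sinh(\pi\tau\omega_0)\prod_\sigma\Gamma(\frac12-is_++i\sigma\lambda)\,\Gamma(\frac12+is_-+i\sigma\lambda)},\tag{16}
$$

$$
N_\infty=\frac{\cosh2\pi s_-+\cosh2\pi\lambda}{2\sinh(\pi\tau\omega_0)\sinh(\pi\tau\omega_1)}.\tag{17}
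$$

At $\mathbf k=0$ we have $\omega_1=m$ and $\omega_0=M\equiv\sqrt{m^2+\Delta^2}$, while $\nabla\omega_1=0$ and $\nabla\omega_0=-\boldsymbol\Delta/M$. Thus

$$
\nabla C(0)=-\frac{\boldsymbol\Delta}M\,\Lambda\,C(0),\tag{18}
$$

where $\Lambda=\partial\ln C/\partial\omega_0$ at threshold. With the digamma function $\Psi$ and $s_\pm=\tau(M\pm m)/2$,

$$
\Lambda=-\pi\tau\coth(\pi\tau M)+\frac{i\tau}2\sum_\sigma\Big[\Psi\big(\tfrac12-is_++i\sigma\lambda\big)-\Psi\big(\tfrac12+is_-+i\sigma\lambda\big)\Big].\tag{19}
$$

Substituting into Eq. (14), we obtain

$$
\boxed{\;\mathbf J_{\rm pol}(t)=-\frac{e\boldsymbol\Delta}{Mt}\Big(\frac m{4\pi t}\Big)^{d/2}\operatorname{Re}\Big[\Lambda\,C(0)\,e^{-2imt-i\pi(d+2)/4}\Big]+O(t^{-2-d/2}).\;}\tag{20}
$$

**The leading term is nonzero for every field strength and duration.** First, $s_->0$ and $\cosh2\pi\lambda>-1$. Hence $N_\infty(0)>0$ and $C(0)\ne0$.

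If $\lambda$ is real, Eq. (17) gives

$$
\frac{\partial N_\infty}{\partial\omega_0}=-\pi\tau\,\frac{\cosh(\pi\tau\omega_1)+\cosh(2\pi\lambda)\cosh(\pi\tau\omega_0)}{2\sinh^2(\pi\tau\omega_0)\sinh(\pi\tau\omega_1)}<0 .
$$

Since $|C|^2=N_\infty(1+N_\infty)$, this means $\operatorname{Re}\Lambda<0$.

If $\lambda$ is imaginary, the arguments of $\Psi$ have real parts $b=\frac12\pm|\lambda|>0$. The function

$$
\operatorname{Re}\Psi(b+is)=\Psi(b)+\sum_{l\ge0}\frac{s^2}{(l+b)\,[(l+b)^2+s^2]}
$$

increases strictly with $|s|$. As $s_+>s_->0$, we get $\operatorname{Im}\Lambda>0$. So $\Lambda\ne0$ in both cases.

In the impulsive limit, $\tau\to0$ at fixed $\boldsymbol\Delta$, Eq. (16) gives

$$
C\to\frac{\omega_1^2-\omega_0^2}{4\omega_0\omega_1},\qquad \nabla C(0)\to\frac{\boldsymbol\Delta\,(\Delta^2+2m^2)}{4mM^3}.
$$

For $d=3$ this reproduces the power $t^{-5/2}$ and the dependence on $\Delta$ of the threshold factor in Ref. [9].

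In the opposite limit, $\tau\to\infty$ at fixed $\boldsymbol\Delta$, one finds $|C(0)|\simeq\exp[-\frac{\pi\tau}2(m+M-|\Delta|)]$. For $|eE_0|=0.2m^2$ and $\tau=10/m$, as used in Ref. [12], this is about $2\times10^{-8}$. The asymptotic oscillation at those parameters is thus very small, and it decays as $t^{-3/2}$.

## V. Results for pulses of finite duration

We take $d=1$ except in Sec. V D. A tilde marks quantities belonging to a second finite pulse. Both pulses vanish outside an interval $(t_0,T)$.

Equation (2) is invariant under $(k,a)\to(-k,-a)$. The asymptotic correlation of the reversed pulse $-E$ is therefore $C(-k)$.

### A. Pulses with equal or opposite correlations

We first establish two statements.

- **(A)** If $\tilde C=C$ for all real $k$, then $\tilde E=E$.
- **(B)** If $\tilde C=-C$ for all real $k$, then $\tilde E=E=0$.

Let $\theta$ and $\varphi$ solve Eq. (2) with $(\theta,\dot\theta)=(1,0)$ and $(\varphi,\dot\varphi)=(0,1)$ at $t=T$. They are entire in $k$ and real for real $k$. For real $k$ the mode $f$ has no zeros, so we can define

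$$
\mu=\dot f(T)/f(T),\qquad \eta=f/f(T)=\theta+\mu\varphi .
$$

At $t=T$ we have $u+iv=Ce^{-2i\omega_1T}$, and $N$ is fixed by $|C|$. Equation (4) gives

$$
\mu=\frac{v-i/2}{|f|^2},\qquad \omega_1|f|^2=\tfrac12+N+u,\qquad \frac{|\dot f|^2}{\omega_1}=\tfrac12+N-u .
$$

Using $|f|^2|\dot f|^2=v^2+\frac14$, we find

$$
\tilde\mu=\mu\quad\text{in case (A)},\qquad \mu\tilde\mu=-\omega_1^2\quad\text{in case (B)}.\tag{21}
$$

Now continue from large positive $k$ into the region $D=\{\operatorname{Im}k\ge0,\ |k|>R\}$, with $R$ large. There $\omega=P+O(1/|k|)$ and $q=O(1/|k|)$. Put $(X,Z)=(x,z)\exp(i\int_{t_0}^tP\,dt')$, normalized to $(1,0)$ at $t_0$. Equation (5) shows that both $\dot X$ and $\dot Z-2iPZ$ are $O\big((|X|+|Z|)/|k|\big)$.

Since $\operatorname{Im}P\ge0$, Gronwall's inequality gives $X=1+O(1/|k|)$ and $Z=O(1/|k|)$. So $f(T)\ne0$ in $D$, and Eq. (21) continues to hold there. These estimates bound $\mu$ and $\eta$, and Gronwall's inequality applied to Eq. (5) backwards from $T$ bounds $\theta$ and $\varphi$. With $L=(T-t)\operatorname{Im}k$ and $t_0\le t\le T$,

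$$
\mu=O(|k|),\qquad \eta=O(e^{-L}),\qquad \theta=O(e^{L}),\qquad \varphi=O(e^{L}/|k|).\tag{22}
$$

*Case (A).* Following Ref. [16], consider at fixed $t$

$$
F_+=\tilde\varphi\theta-\varphi\tilde\theta=\tilde\varphi\eta-\varphi\tilde\eta .
$$

The first form is entire, and the second is $O(1/|k|)$ in $D$. Since $F_+$ is real on the real axis, the same bound holds in the lower half-plane. Liouville's theorem gives $F_+=0$.

For real $k$ this reads $\varphi/\eta=\tilde\varphi/\tilde\eta$. Differentiating in $t$ and using $\dot\varphi\eta-\varphi\dot\eta=1$ gives $\eta^2=\tilde\eta^2$, and so $\eta=\tilde\eta$ by continuity from $T$. Equation (2) then requires $(k+a)^2=(k+\tilde a)^2$ for all $k$. This proves (A).

*Case (B).* Consider instead

$$
F_-=\theta\tilde\theta+\omega_1^2\varphi\tilde\varphi=\tilde\theta\eta-\mu\varphi\tilde\eta .
$$

This function is entire and, by Eq. (22), bounded. It is therefore independent of $k$.

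We evaluate it for $k\to+\infty$ with the WKB frequency

$$
w\equiv W^{(1)}=k+a+\frac{m^2}{2k}-\frac{2m^2a+\ddot a}{4k^2}+O(k^{-3}).
$$

Let $S=\int_t^Tw\,dt'$. By Sec. III A, $\theta=\sqrt{\omega_1/w}\,\cos S$ and $\omega_1\varphi=-\sqrt{\omega_1/w}\,\sin S$, up to $O(k^{-4})$. Hence

$$
F_-=\frac{\omega_1}{\sqrt{w\tilde w}}\cos(S-\tilde S)+O(k^{-4}).\tag{23}
$$

Put $\Phi=\int_t^T(a-\tilde a)\,dt'$. The term of order $1/k$ in Eq. (23) must vanish, so $(a+\tilde a)\cos\Phi=0$.

Let $I$ be the largest subinterval of $[t_0,T]$ containing $T$ on which $|\Phi|<\pi/2$. On $I$ we have $\tilde a=-a$ and $\dot\Phi=-2a$, and therefore

$$
\frac{\omega_1}{\sqrt{w\tilde w}}=1+\frac{a^2}{2k^2}+O(k^{-3}),\qquad S-\tilde S=\Phi-\frac{m^2\Phi-\dot a}{2k^2}+O(k^{-3}).
$$

The term of order $1/k^2$ must also vanish:

$$
a^2\cos\Phi+(m^2\Phi-\dot a)\sin\Phi=0 .
$$

Multiplying by $\dot\Phi=-2a$ and integrating from $T$ gives

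$$
a^2\sin\Phi+m^2\int_0^\Phi\xi\sin\xi\,d\xi=0 .\tag{24}
$$

For $0<|\Phi|<\pi/2$ the left side is nonzero, with the sign of $\Phi$. So $\Phi=0$ on $I$. By continuity $I=[t_0,T]$ and $a=\tilde a=0$, which proves (B).

### B. The possible decay exponents

For $d=1$, Eq. (12) reads

$$
\rho=\frac e\pi\,\big[C(k)-C(-k)\big].\tag{25}
$$

The coefficients $B_n$ fix the Taylor series of this odd part at $k=0$. By analyticity they fix it for all real $k$.

Suppose that all $B_n$ vanish. Then $C(k)=C(-k)$, so the pulses $E$ and $-E$ have the same correlation, and (A) gives $E=0$. We conclude that **every nonzero finite pulse has an integer $n\ge1$ such that**

$$
J_{\rm pol}(t)=\frac{|B_n|}{t^{\,n+1/2}}\cos(2mt-\arg B_n)+O(t^{-n-3/2}),\qquad B_n\ne0 .\tag{26}
$$

**Every $n$ occurs.** To first order in the field, Eq. (8) gives $C=ek\hat E(2\omega_1)/(2\omega_1^2)$, where $\hat E(\nu)=\int Ee^{i\nu t}dt$. To this order,

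$$
h(\omega_1)=\frac{e^2\sqrt{\omega_1+m}}{\pi\omega_1^2}\,\hat E(2\omega_1).
$$

The linearized coefficients $B_1,\dots,B_n$ are thus invertible triangular combinations of the moments $\int t^jEe^{2imt}dt$ with $0\le j<n$.

The $2n$ functions $t^j\cos2mt$ and $t^j\sin2mt$ are linearly independent on $(t_0,T)$. We can therefore choose real finite pulses $E_1,\dots,E_{2n}$ so that, for $E=\sum_lc_lE_l$, the map

$$
\mathbb R^{2n}\to\mathbb C^n,\qquad c\mapsto(B_1,\dots,B_n)
$$

has an invertible derivative at $c=0$. The exact map is real analytic, by the iteration of Sec. III A. By the inverse function theorem its image contains a neighbourhood of the origin. In particular, it contains points with $B_1=\dots=B_{n-1}=0$ and $B_n\ne0$.

The value $n=1$ is typical. For a fixed profile with $\hat E(2m)\ne0$, the coefficient $B_1$ is a nonzero analytic function of the field amplitude, so it vanishes only at isolated amplitudes.

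Equation (26) also bears on the backreaction equation $\dot E=-J-J_{\rm ext}$. If $J_{\rm ext}$ vanishes at late times, no nonzero finite pulse solves it, because $J$ would then have to vanish at late times. Long-lived oscillations of the self-consistent field have been seen numerically in spinor QED [19].

### C. The tail determines the pulse

We now show that **if two finite pulses have the same tail, and one of them has $\Delta\ne0$, then they are identical.** The tail supplies only the odd part of $C$. The even part is recovered from the branch points of $\omega_0$.

Let $U$ be the matrix that propagates $(f,\dot f)$ from $t_0$ to $T$. It is entire in $k$, real for real $k$, and has $\det U=1$. Up to a common phase,

$$
f(T)=\frac{U_{11}-i\omega_0U_{12}}{\sqrt{2\omega_0}},\qquad \dot f(T)=\frac{U_{21}-i\omega_0U_{22}}{\sqrt{2\omega_0}}.
$$

At time $T$ we then have $\omega_1u=Q_1/\omega_0$ and $v=Q_2/\omega_0$, with the entire functions

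$$
Q_1=\tfrac14\big[\omega_1^2(U_{11}^2+\omega_0^2U_{12}^2)-U_{21}^2-\omega_0^2U_{22}^2\big],\qquad
Q_2=\tfrac12\big[U_{11}U_{21}+\omega_0^2U_{12}U_{22}\big].\tag{27}
$$

Put $r_b(k)=[(k-b)^2+m^2]^{-1/2}$. By Eq. (25), equal tails imply, for $j=1,2$ and all real $k$,

$$
Q_j(k)\,r_\Delta-Q_j(-k)\,r_{-\Delta}=\tilde Q_j(k)\,r_{\tilde\Delta}-\tilde Q_j(-k)\,r_{-\tilde\Delta}.\tag{28}
$$

Continue this identity along a loop that encircles $k=\Delta+im$ and no other branch point. The function $r_\Delta$ changes sign, while every $r_b$ with $b\ne\Delta$ returns to itself. The terms containing $r_\Delta$ must therefore cancel among themselves. Since $\Delta\ne-\Delta$, there are three cases.

1. If $\tilde\Delta\ne\pm\Delta$, then $Q_1=Q_2=0$ and $C=0$. Comparing with the zero pulse, (A) gives $E=0$. This contradicts $\Delta\ne0$.
2. If $\tilde\Delta=-\Delta$, then $C(k)=-\tilde C(-k)$. The pulses $E$ and $-\tilde E$ have opposite correlations, so (B) gives the same contradiction.
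3. If $\tilde\Delta=\Delta$, then $\tilde C=C$, and (A) gives $\tilde E=E$.

This proves the claim. The sequence $B_1,B_2,\dots$ thus determines $E(t)$, and with it the spectrum $N_\infty(k)$ and the current at all earlier times.

### D. Higher dimensions

For $d=2,3$, **every finite pulse with $\boldsymbol\Delta\ne0$ has a nonzero tail**, whatever its polarization.

Suppose that the tail vanishes. By analyticity, the angular integral in Eq. (12) then vanishes for all real $k$. Equation (27) still holds, with $Q_j$ entire in $\mathbf k$. Let $\vartheta$ be the angle between $\hat{\mathbf k}$ and $\boldsymbol\Delta$, and write $\Delta=|\boldsymbol\Delta|$. Then

$$
I_j(k)\equiv\int d\Omega\,\cos\vartheta\,\frac{Q_j(k\hat{\mathbf k})}{\omega_0}=0,\qquad \omega_0^2=(k-\Delta)^2+m^2+2k\Delta(1-\cos\vartheta).
$$

Continue to $k=\Delta+is$ with $0\le s<m$, and put $\epsilon=m^2-s^2$. Since $\operatorname{Re}\omega_0^2=\epsilon+2\Delta^2(1-\cos\vartheta)>0$, the identity persists.

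Differentiate it in $s$ and let $k\to k_*=\Delta+im$. The derivative of $\epsilon$ produces a term with integrand $s\cos\vartheta\,Q_j/\omega_0^3$. All other terms are $O(|\ln\epsilon|)$. Rescaling $\vartheta=\sqrt\epsilon\,\xi$ and using dominated convergence gives

$$
0=\lim_{\epsilon\to0}\epsilon^{(4-d)/2}\,\frac{dI_j}{ds}=m\,|S^{d-2}|\,Q_j(k_*\hat{\boldsymbol\Delta})\int_0^\infty\frac{\xi^{d-2}\,d\xi}{(1+k_*\Delta\,\xi^2)^{3/2}},
$$

where $|S^0|=2$ and $|S^1|=2\pi$. The integral equals $(k_*\Delta)^{-(d-1)/2}$, so $Q_1=Q_2=0$ at $\mathbf k=k_*\hat{\boldsymbol\Delta}$.

At this point $\omega_0=0$ and $\omega_1^2=\Delta^2+2im\Delta\ne0$. Equation (27) then forces $U_{11}=U_{21}=0$, which contradicts $\det U=1$.

## VI. Adiabatic basis dependence of the polarization current

We return to a general pulse in $d=1$, and keep the symbols $N,u,v$ for the basis $W=\omega$, $Y=0$. In another basis, with $r=W/\omega$, Eq. (4) gives

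$$
u_{W,Y}=\frac r2(1-Y^2)\big(\tfrac12+N+u\big)-\frac1{2r}\big(\tfrac12+N-u\big)-Yv .\tag{29}
$$

For $W=\omega$, the sum $N+u=\omega|f|^2-\frac12$ does not depend on $Y$, and neither does the total current. The polarization current, however, changes by

$$
\delta J_{\rm pol}=-\frac e\pi\int dk\,\frac P\omega\Big[Yv+\frac{Y^2}2\,\omega|f|^2\Big].\tag{30}
$$

At a fixed time this change can take any real value. To see this, let $Y$ be a multiple of a bump function supported in $P>0$. Then Eq. (30) is a quadratic polynomial in that multiple which vanishes at zero, so it covers a half-line. A bump in $P<0$ covers the opposite half-line.

The second basis of Ref. [12] has $Y=\dot\omega/(2\omega^2)=ePE/(2\omega^3)$. For the Sauter pulse we may take $\gamma=2/\tau$, and Eqs. (10) and (30) give, at late times,

$$
\delta J_{\rm pol}=-\frac{e^2E(t)}{2\pi}\operatorname{Im}\int dk\,\frac{k^2}{\omega_1^4}\,C\,e^{-2i\omega_1t}+O\big(E(t)^2\big).
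$$

Erdélyi's lemma then yields

$$
\delta J_{\rm pol}=-\frac{e^2E(t)}{4\sqrt\pi\,m^{5/2}\,t^{3/2}}\Big\{\operatorname{Im}\big[C(0)\,e^{-2imt-3\pi i/4}\big]+O(1/t)\Big\}.\tag{31}
$$

We showed in Sec. IV that $C(0)\ne0$. **The two bases therefore give different polarization currents for every Sauter pulse.**

A formal derivative expansion, on which none of our other results depends, indicates why the plotted curves of Ref. [12] overlap. For a slowly varying field, Eq. (7) gives

$$
|f|^2\simeq\frac1{2\omega}+\frac{eP\dot E}{8\omega^5}+\frac{e^2E^2(2m^2-3P^2)}{16\omega^7},\qquad v=\tfrac12\partial_t|f|^2 .
$$

The bracket in Eq. (30) is even in $P$ at second adiabatic order, so that order drops out of the integral. Its odd part at fourth order is $e^3E^2\dot E\,P(6m^2-13P^2)/(64\omega^{10})$. Integration gives

$$
\delta J_{\rm pol}\simeq\frac{e^4E^2\dot E}{1260\pi m^6},\qquad J_{\rm pol}\simeq\frac{e^2\dot E}{12\pi m^2}.\tag{32}
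$$

The ratio is $(eE/m^2)^2/105$, which is below $4\times10^{-4}$ for $|eE|\le0.2m^2$.

The tail, in contrast, is invariant. Suppose that $|W/\omega-1|+|Y|=O(\omega_1^{-2}e^{-\gamma t})$ at late times. This holds for both bases of Ref. [12], and for every finite WKB order with $Y=\dot W/(2W^2)$. Since $N$, $u$ and $v$ are bounded, Eq. (29) shows that $J_{\rm pol}$ changes only by $O(e^{-\gamma t})$. **All the coefficients $B_n$ are the same in every such basis.**

## VII. Conclusion

We have determined the late-time vacuum polarization current of scalar QED in a homogeneous electric pulse, without expanding in the field. For the Sauter pulse it oscillates at frequency $2m$ and decays exactly as $t^{-1-d/2}$, with the amplitude and phase of Eq. (20). Its value at finite times depends on the adiabatic basis, while its tail is a property of the total current.

In (1+1) dimensions, shaping a finite pulse can raise the decay exponent from $3/2$ to any larger half-integer, but it cannot remove the tail. If the pulse transfers net momentum, the tail determines the pulse and the spectrum of the pairs it created.

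The results of Sec. V assume finite duration. For $\boldsymbol\Delta=0$ we have not decided whether the tail determines the pulse in $d=1$, or whether it can vanish in $d=2,3$. The uniqueness result also gives no stability estimate for reconstruction from imperfect data. These questions, and the decay law in the presence of backreaction, are left open.
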